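\documentclass[12pt]{elsarticle}
\usepackage{amsfonts,amssymb,amsmath}
\def\C{\mathbb{C}}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\bz{\mathbf z}
\def\bze{\boldsymbol\zeta}
\def\im{\operatorname{Im}}
\def\eop{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\begin{document}
\begin{frontmatter}
\title{An extension of the Askey--Wilson polynomials and of their weight function to two intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a class $\cC$ of basic hypergeometric and hypergeometric polynomial sequences that depends on two more parameters than the Askey--Wilson and Wilson polynomials, and contains them. The sequences come in pairs that are biorthogonal with respect to the kernel $1/(x-y)$. They satisfy Verde-Star's generalized difference equation in a Newton basis whose nodes lie on a lattice of degree three.

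For any two disjoint compact intervals we obtain positive weights, given by explicit infinite products, whose biorthogonal polynomials are balanced ${}_6\phi_5$ and ${}_5\phi_4$ series in $\cC$. We compute the norms. This gives a beta integral of Askey--Wilson type in which the Joukowski map is replaced by a rational function of degree three, and a Selberg type evaluation for the Cauchy two-matrix model.

We also prove a converse. If the Gram matrix of a bilinear form in two Newton bases is a Cauchy matrix, and multiplication by the variable is symmetric up to rank $\rho$, then all but finitely many nodes lie on a lattice of degree at most $\rho+2$. For $\rho\le 1$ the form belongs to $\cC$, apart from finitely many initial terms.
\end{abstract}
\end{frontmatter}

\section{Introduction}
The Askey--Wilson polynomials \cite{AW} have a basic hypergeometric representation, a positive weight that is an infinite product, and norms in closed form. Verde-Star \cite{VS} obtained them, together with the other families in \cite{KLS}, as eigenfunctions of an operator that is bidiagonal in a Newton basis. See also \cite{VZ} and \cite{Koo}. The nodes of that basis have the form $b_0+b_1q^k+b_2q^{-k}$, or are quadratic in $k$. Characterization theorems such as Leonard's \cite{Leo} show that, for orthogonal polynomials with duality, one cannot go beyond these lattices of degree two.

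In this paper we show that there is a further level. Orthogonality means that multiplication by the variable is symmetric with respect to a bilinear form, and we allow the symmetry to fail by a term of rank one. This is the condition satisfied by the Cauchy biorthogonal polynomials of Bertola, Gekhtman, and Szmigielski \cite{BGS2}, which arise in the Degasperis--Procesi equation and in the Cauchy two-matrix model \cite{BGS1}. Verde-Star's construction then works on lattices of degree three. It produces a family with seven parameters, counting $q$, that has the three properties listed above. Its two weights are supported on two arbitrary disjoint intervals.

The closest earlier example is the Cauchy--Laguerre family of \cite{BGS3}, which is a degenerate member of our class. It is found from a Cauchy matrix of bimoments, an idea credited there to Borodin. See also \cite{Bor} and \cite{FL}. The three-sheeted Riemann surface that we use appears in the asymptotic analysis of the Cauchy two-matrix model \cite{BGS1}; here it gives exact formulas in every degree. Our integrals are evaluated with a $q$-integral of Sears and of Al-Salam and Verma \cite{ASV}, which Rahman \cite{Rah1} used, in a different way, for the Askey--Wilson integral.

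Other extensions of the Askey scheme lead to biorthogonal rational functions \cite{Rah2}, multiple orthogonal polynomials \cite{NV}, \cite{Man}, and $d$-orthogonal polynomials \cite{BLO}, where polynomial lattices of higher degree also occur. Gasper and Schlosser \cite{GS} found non-hypergeometric extensions of Euler's beta integral. To our knowledge the weights and the converse theorem presented here are new.

The next section states the results and ends with an outline of the paper.

\section{Main steps in the construction of $\cC$}
Let $v_k(t)=(t-x_0)\cdots(t-x_{k-1})$ and $\tilde v_k(t)=(t-y_0)\cdots(t-y_{k-1})$ be two Newton bases of the space of complex polynomials. We say that a bilinear form is of {\em Cauchy type} if
$$\langle v_j,\tilde v_k\rangle=\frac{m_j\,\tilde m_k}{\beta_k-\alpha_j},\qquad j,k\ge0,\eqno(2.1)$$
where the $m_j$ and $\tilde m_k$ are nonzero and the numbers $\alpha_0,\beta_0,\alpha_1,\beta_1,\ldots$ are pairwise distinct. Such a form has unique monic biorthogonal polynomial sequences $\{u_n\}$ and $\{\tilde u_n\}$.

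Let $\sigma z=qz+\epsilon$ be an affine map of infinite order, and put $\omega(z)=\sigma z-z$. The value $q=1$ is allowed. Given rational functions $X$ and $R$, consider the relations
$$\begin{aligned}
\alpha_{k+1}&=\sigma\alpha_k, & x_k&=X(\alpha_k), & m_{k+1}&=R(\alpha_{k+1})\,m_k,\\
\beta_k&=\sigma\beta_{k+1},\quad & y_k&=X(\beta_k),\quad & q\,\tilde m_{k+1}&=R(\beta_k)\,\tilde m_k .
\end{aligned}\eqno(2.2)$$
The class $\cC$ consists of the forms (2.1), with their polynomial sequences, for which $m_0=\tilde m_0=1$ and (2.2) holds for $k\ge0$ with
$$X=\frac{P}{\omega\,\ell},\qquad R=\frac S\ell-qX .\eqno(2.3)$$
Here $\ell(z)=\ell_1z+\ell_0$ does not vanish at the $\alpha_k$ and $\beta_k$, and
$$P(z)=P_3z^3+P_2z^2+P_1z+P_0,\qquad S(z)=P_3z^2+S_1z+S_0 .$$

Our main result concerns a real family in $\cC$ with seven parameters. Let
$$0<q,s<1,\quad \lambda>0,\quad 0<a,b\le s,\quad \zeta_1\zeta_2\zeta_3=q,\quad |\zeta_i|\le1,\eqno(2.4)$$
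where the $\zeta_i$ are real or occur in conjugate pairs. Note that $|\zeta_i|\ge q$. Take $\sigma z=qz$, $\alpha_k=aq^k$, $\beta_k=q^{-k}/b$, $\ell(z)=z+\lambda$, and
$$X(z)=\frac{(z-s)(z-1)(z-1/s)}{z(z+\lambda)},\qquad R(z)=-\frac{(z-\zeta_1)(z-\zeta_2)(z-\zeta_3)}{z(z+\lambda)}.\eqno(2.5)$$
These functions have the form (2.3), since $\ell\,(R+qX)$ is a quadratic polynomial with leading coefficient $q-1$.

The roots $z_1,z_2,z_3$ of $X(z)=t$ have product $1$. We will show that there are disjoint intervals $I\subset(0,\infty)$ and $\tilde I\subset(-\infty,0)$ over which two of the roots are complex conjugates, and that any two disjoint compact intervals arise in this way after an affine change of $t$.

Write $(c)_k=(c;q)_k$. A bold letter indicates a product of three such symbols, for example $(a/\bz)_k=\prod_i(a/z_i)_k$ and $(b\bze)_k=\prod_i(b\zeta_i)_k$. Let $z$ be the root of $X(z)=t$ with $\im z>0$, and define
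$$W(t)=\frac{\im z}{\pi|z|^2}\;\frac{|(qz/\bar z)_\infty|^2\,(|z|^2\bze)_\infty}{|(a/z)_\infty|^2\,(a|z|^2)_\infty\,|(qz/\bze)_\infty|^2},\qquad t\in I,\eqno(2.6)$$
$$\tilde W(t)=\frac{\im z}{\pi|z|^2}\;\frac{|(qz/\bar z)_\infty|^2\,(q|z|^{-2}/\bze)_\infty}{|(bz)_\infty|^2\,(b|z|^{-2})_\infty\,|(\bze/z)_\infty|^2},\qquad t\in\tilde I.\eqno(2.7)$$

\begin{theorem}
Assume (2.4). The weights $W$ and $\tilde W$ are positive in the interiors of $I$ and $\tilde I$. Let $u_n(t)$ and $\tilde u_n(t)$ be the monic multiples of the polynomials
$${}_6\phi_5\left(\begin{matrix}q^{-n},\,abq^n,\,a/z_1,\,a/z_2,\,a/z_3,\,-aq/\lambda\\ ab,\,aq/\zeta_1,\,aq/\zeta_2,\,aq/\zeta_3,\,-a/\lambda\end{matrix};q,q\right)\eqno(2.8)$$
and
$${}_5\phi_4\left(\begin{matrix}q^{-n},\,abq^n,\,bz_1,\,bz_2,\,bz_3\\ ab,\,b\zeta_1,\,b\zeta_2,\,b\zeta_3\end{matrix};q,q\right),\eqno(2.9)$$
respectively. Then
$$\int_I\int_{\tilde I}\frac{u_n(x)\,\tilde u_k(y)}{x-y}\,W(x)\tilde W(y)\,dy\,dx=(-1)^nH_n\,\delta_{n,k},\eqno(2.10)$$
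where
$$\begin{aligned}1/H_n={}&\lambda^{n+1}(-a/\lambda)_{n+1}(-b\lambda)_n(abq^n)_n(abq^n)_{n+1}\\ &\times(q^{n+1})_\infty^2\,(aq^{n+1}/\bze)_\infty\,(bq^n\bze)_\infty .\end{aligned}\eqno(2.11)$$
\end{theorem}

Section 3 contains the definitions and the known results that we need. In Section 4 we find the polynomials and their generalized difference equation. In Section 5 we show that the forms in $\cC$ satisfy the rank one condition, state the converse, and locate the Askey schemes in $\cC$. Section 6 describes the two intervals, and Section 7 contains the proof of Theorem 2.1 and its consequences. The converse is proved in Section 8.

\section{Preliminary material}
We write $F[z,w]=(F(z)-F(w))/(z-w)$, and $F[z,z',w]$ for the second divided difference.

The {\em displacement} of a bilinear form is the form
$$(p,\tilde p)\mapsto\langle tp,\tilde p\rangle-\langle p,t\tilde p\rangle .$$
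Its rank is called the {\em displacement rank}. The displacement is zero if and only if $\langle p,\tilde p\rangle=\cL(p\tilde p)$ for a linear functional $\cL$, which is the case of orthogonal polynomials. If $\mu$ and $\nu$ are measures with disjoint compact supports, then
$$\iint\frac{p(x)\tilde p(y)}{x-y}\,d\mu(x)\,d\nu(y)\eqno(3.1)$$
has displacement $\int p\,d\mu\int\tilde p\,d\nu$, of rank at most one.

Suppose that $\mu$ and $\nu$ are positive and have infinite supports, contained in $(0,\infty)$ and $(-\infty,0)$ respectively. By \cite{BGS2}, the biorthogonal polynomials of (3.1) have simple zeros, which lie in the convex hulls of the respective supports. The zeros of consecutive polynomials interlace, and each sequence satisfies a four-term recurrence relation.

We need one summation formula \cite{ASV}, \cite[(2.10.18)]{GR}. Let $0<q<1$, $c=w_1w_2d_1d_2d_3$, and
$$\Theta(w)=w\,\frac{(qw/w_1)_\infty(qw/w_2)_\infty(cw)_\infty}{(d_1w)_\infty(d_2w)_\infty(d_3w)_\infty}.$$
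If the denominators do not vanish, then
$$\begin{aligned}&\sum_{i\ge0}\bigl(\Theta(w_2q^i)-\Theta(w_1q^i)\bigr)\\ &\quad=(w_2-w_1)(q)_\infty(qw_1/w_2)_\infty(qw_2/w_1)_\infty\prod_{i=1}^3\frac{(c/d_i)_\infty}{(d_iw_1)_\infty(d_iw_2)_\infty}.\end{aligned}\eqno(3.2)$$

\section{The generalized difference equation}
\begin{theorem}
For a form of Cauchy type we have $u_n=\sum_{j=0}^nc_{n,j}v_j$, where
$$c_{n,j}=\frac{m_n\,e_{n,j}}{m_j\,e_{n,n}},\qquad e_{n,j}=\frac{\prod_{k<n}(\alpha_j-\beta_k)}{\prod_{k\le n,\;k\ne j}(\alpha_j-\alpha_k)}.\eqno(4.1)$$
The formula for $\tilde u_n$ is obtained by interchanging $(v,m,\alpha)$ and $(\tilde v,\tilde m,\beta)$, and
$$\langle u_n,\tilde u_n\rangle=\frac{m_n\tilde m_n}{\beta_n-\alpha_n}\prod_{k<n}\frac{(\alpha_n-\alpha_k)(\beta_n-\beta_k)}{(\alpha_n-\beta_k)(\beta_n-\alpha_k)}.\eqno(4.2)$$
\end{theorem}

{\it Proof:} We have the partial fraction decomposition
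$$\sum_{j=0}^n\frac{e_{n,j}}{w-\alpha_j}=\frac{\prod_{k<n}(w-\beta_k)}{\prod_{j\le n}(w-\alpha_j)}.$$
Taking $w=\beta_k$ gives $\langle u_n,\tilde v_k\rangle=0$ for $k<n$, and taking $w=\beta_n$ gives (4.2). The same argument applies to $\tilde u_n$. Since (4.2) is nonzero, the monic biorthogonal sequences are unique. \eop

\begin{theorem}
Suppose that (2.2) holds for $k\ge0$. Put $g_0=0$ and
$$\begin{aligned}h_k&=(\alpha_k-\alpha_0)(\alpha_0-\beta_k), && k\ge0,\\ g_k&=-q^{-k}(\alpha_k-\alpha_0)(\alpha_{k-1}-\beta_0)R(\alpha_k),\quad && k\ge1.\end{aligned}\eqno(4.3)$$
Then the operator defined by $\cD v_k=h_kv_k+g_kv_{k-1}$ satisfies $\cD u_n=h_nu_n$, and
$$c_{n,k}=\prod_{j=k}^{n-1}\frac{g_{j+1}}{h_n-h_j}.\eqno(4.4)$$
\end{theorem}

{\it Proof:} Let $\alpha_{-1}=\sigma^{-1}\alpha_0$. From $\alpha_{j+1}-\beta_k=q(\alpha_j-\beta_{k+1})$ and $\alpha_{j+1}-\alpha_k=q(\alpha_j-\alpha_{k-1})$ we get
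$$\frac{e_{n,j}}{e_{n,j+1}}=\frac{(\alpha_j-\beta_0)(\alpha_j-\alpha_{-1})}{(\alpha_j-\beta_n)(\alpha_j-\alpha_n)},\qquad 0\le j<n.\eqno(4.5)$$
We also have $(\alpha_n-\alpha_j)(\alpha_j-\beta_n)=q^j(h_n-h_j)$. It suffices to check this when $\sigma z=qz$, where $\alpha_n\beta_n$ is constant, and when $\sigma z=z+1$, where $\alpha_n+\beta_n$ is constant. Therefore $(h_n-h_j)c_{n,j}=g_{j+1}c_{n,j+1}$, and both statements follow. \eop

Equation (4.4) is the formula of \cite{VS}. As in that paper, $h_k$ is a linear combination of $1,q^k,q^{-k}$, or is quadratic in $k$. The new freedom is in $x_k$ and $g_k$.

\section{The class $\cC$}
Put $r_j=m_{j+1}/m_j$ and $\tilde r_k=\tilde m_{k+1}/\tilde m_k$. Since $tv_j=v_{j+1}+x_jv_j$, the displacement of (2.1) takes at $(v_j,\tilde v_k)$ the value
$$m_j\tilde m_k\left(\frac{r_j}{\beta_k-\alpha_{j+1}}-\frac{\tilde r_k}{\beta_{k+1}-\alpha_j}+\frac{x_j-y_k}{\beta_k-\alpha_j}\right).\eqno(5.1)$$
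When (2.2) holds this equals $-m_j\tilde m_kK(\alpha_j,\beta_k)$, where
$$K(z,w)=X[z,w]+R[\sigma z,w].\eqno(5.2)$$

\begin{theorem}
If $X$ and $R$ are given by (2.3), then $K(z,w)=-\phi(z)/\ell(w)$, where
$$\phi(z)=P_2-S_1+P_3z+\ell_1\bigl(X(z)+R(\sigma z)\bigr).$$
Hence every form in $\cC$ has displacement $\mu(p)\nu(\tilde p)$, where the functionals $\mu$ and $\nu$ have generalized moments
$$\mu(v_j)=m_j\,\phi(\alpha_j),\qquad \nu(\tilde v_k)=\tilde m_k/\ell(\beta_k).\eqno(5.3)$$
\end{theorem}

{\it Proof:} Let $F=\ell X$ and $G=\ell R$. The product rule for divided differences gives
$$\ell(w)K(z,w)=F[z,w]+G[\sigma z,w]-\ell_1\bigl(X(z)+R(\sigma z)\bigr).\eqno(5.4)$$
Since $P=\omega F$ we have $P[z,w]=\omega(z)F[z,w]+(q-1)F(w)$. Subtract the same identity at $\sigma z$, and use $\omega(\sigma z)=q\,\omega(z)$ and $G=S-qF$. We obtain
$$F[z,w]+G[\sigma z,w]=S[\sigma z,w]-P[z,\sigma z,w].\eqno(5.5)$$
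For the polynomials in (2.3) the right-hand side is $S_1-P_2-P_3z$. \eop

A M\"obius transformation of all the $\alpha_j$ and $\beta_k$ preserves the shape of (2.1), since it can be compensated by changing $m_j$ and $\tilde m_k$. The following converse makes no assumption on the nodes.

\begin{theorem}
Suppose that a form of Cauchy type has finite displacement rank $\rho$. Then, after a M\"obius transformation, there are an affine map $\sigma$ and rational functions $X$ and $R$ such that (2.2) holds for all sufficiently large $k$. The degree of $X$ is at most $\rho+2$. If $\rho\le1$ then, after interchanging the two arguments of the form if necessary, $X$ and $R$ are given by (2.3).
\end{theorem}

The proof is given in Section 8. Changing finitely many terms of the sequences changes the displacement by a form of finite rank, so the restriction to large $k$ is needed. The bound is attained for every $\rho$. For $\sigma z=qz$, $X=z^{-1}+z^{\rho+1}$, and $R=-qz^{-1}-z^{\rho+1}$ we get $K=\sum_{i=1}^\rho(1-q^i)z^iw^{\rho-i}$, which has rank $\rho$.

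We show next how the Askey schemes are obtained. Take $\ell(z)=z-\sigma\beta_0$, and let $P$ be a multiple of $\ell$. These two conditions make $X$ a function of degree at most two, and (4.3) becomes
$$g_k=q^{-k}(\alpha_k-\alpha_0)\bigl(\ell(\alpha_k)\,x_k-q^{-1}S(\alpha_k)\bigr).\eqno(5.6)$$

If $\sigma z=qz$ and $\alpha_0=1$, then $x_k=b_0+b_1q^k+b_2q^{-k}$ and, up to an additive constant, $h_k=a_1q^k+a_2q^{-k}$ with $a_1=1$ and $a_2=\beta_0$. Here $P_3=(q-1)b_1$, and (5.6) gives
$$g_k=(q^k-1)d_1+(q^{-k}-1)d_2+q^{-1}(q^{2k}-1)a_1b_1+q(q^{-2k}-1)a_2b_2,$$
where $d_1$ and $d_2$ take arbitrary values as $S_0$ and $S_1$ vary. These are the data of the class $\cH_q$ of \cite[Section 7]{VS} with $a_1a_2\ne0$, which includes the Askey--Wilson and $q$-Racah polynomials.

If $\sigma z=z+1$, $\alpha_0=0$, and $\beta_0=-\kappa$, then $h_k=k(k+\kappa)$ and $x_k=b_0+b_1k+b_2k(k-1)$, and
$$g_k=b_2k^4+\bigl(b_1+(\kappa-3)b_2\bigr)k^3+d\,k^2+d'k,$$
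with $d$ and $d'$ arbitrary. These are the data of the class $\cH_1$ of \cite[Section 8]{VS} with $h_k$ of degree two, which includes the Wilson and Racah polynomials.

There are other special cases. With $\sigma z=z+1$ and $\ell=1$, the choice $P=0$, $S=z$ gives the Cauchy--Laguerre polynomials of \cite{BGS3}, and the choice $P=z^3$ gives polynomials with nodes $x_k=(k+\alpha_0)^3$.

\section{The two intervals}
In this section and the next one we assume (2.4) and (2.5). We have
$$X(z)=z+\text{const}-\frac1{\lambda z}+\frac C{z+\lambda},\qquad C=\frac{(\lambda+s)(\lambda+1)(\lambda+1/s)}\lambda .$$
The partial fractions of $R$ give
$$\phi(z)=\frac C{z+\lambda}-\frac{(\lambda+\zeta_1)(\lambda+\zeta_2)(\lambda+\zeta_3)}{\lambda\,(qz+\lambda)}.\eqno(6.1)$$

\begin{lemma}
There are Jordan domains $D_0=\{re^{i\theta}:r<r_0(\theta)\}$ and $D_\infty=\{re^{i\theta}:r>r_\infty(\theta)\}\cup\{\infty\}$, with $r_0<1<r_\infty$, that have the following properties.
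\begin{enumerate}
\item $s\in D_0$, $1/s\in D_\infty$, and $-\lambda$ is in the closure of neither domain.
\item In both domains $\im X(z)$ has the sign of $\im z$.
\item $X$ maps $D_0$ and $D_\infty$ conformally onto the complements in the Riemann sphere of compact intervals $I\subset(0,\infty)$ and $\tilde I\subset(-\infty,0)$, respectively.
\end{enumerate}
\end{lemma}

{\it Proof:} We have $\im X(z)=\psi(z)\im z$, where
$$\psi(z)=1+\frac1{\lambda|z|^2}-\frac C{|z+\lambda|^2},$$
and $\psi=X'$ on the real line. Since $X'(1)<0$ and $|z+\lambda|\le1+\lambda$ on the unit circle, $\psi$ is negative on that circle. For $z=re^{i\theta}$ the function $\lambda r^2|z+\lambda|^2\psi(z)$ equals
$$\lambda r^4+2\lambda^2r^3\cos\theta+(1+\lambda^3-C\lambda)r^2+2\lambda r\cos\theta+\lambda^2 .$$
The middle coefficient is negative, because $C\lambda>(1+\lambda)^3$. By Descartes' rule this quartic has at most two positive roots. It is positive at $0$ and at infinity and negative at $1$, so it has exactly two, $r_0(\theta)<1<r_\infty(\theta)$, and they are simple. This defines the domains and gives property 2. Property 1 holds because $X'(s)$ and $X'(1/s)$ are positive and the quartic is negative at $z=-\lambda$.

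The function $X$ is real on $\partial D_0$ and has one pole in $D_0$. By the argument principle it takes every value outside $I=X(\partial D_0)$ exactly once in $D_0$. If it took a value of $I$ in $D_0$, some nearby nonreal values would be taken twice. Thus $X$ maps $D_0$ conformally onto the complement of $I$. The interval $I$ does not contain $X(s)=0$, and it contains the value of $X$ at a point of $(s,1)$, which is positive. The argument for $\tilde I=X(\partial D_\infty)$ is the same. \eop

For $t$ in the interior of $I$, the inverse of $X$ in $D_0$ has boundary values $z$ from above and $\bar z$ from below, with $\im z>0$ and $|z|<1$. The third root is $|z|^{-2}$, and it lies in $D_\infty$. On $\tilde I$ the same holds with the two domains interchanged and $|z|>1$. Since $q\le|\zeta_i|\le1$, $a\in D_0$, and $1/b\in D_\infty$, the weights (2.6) and (2.7) are continuous, and positive in the interiors of their intervals.

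\begin{lemma}
Any two disjoint compact intervals of positive length are the images of $\tilde I$ and $I$ under an increasing affine map, for some $s$ and $\lambda$.
\end{lemma}

{\it Proof:} Take three copies of the sphere. Glue the first to the second along the right interval, and the second to the third along the left one. The resulting surface has genus zero, and complex conjugation acts on it with fixed points. Hence its projection is a real rational function $X$ of degree three in a suitable coordinate $z$. We can place the poles on the three sheets at $0$, at a negative number, and at $\infty$, in this order.

As $z$ goes from $0$ to $+\infty$, the value $X(z)$ increases from $-\infty$ to the right end of the gap between the intervals, decreases to its left end, and increases to $+\infty$. So for $t$ in the gap the roots satisfy $0<z_1<z_2<z_3$. Their product does not depend on $t$, and we rescale $z$ to make it $1$. Then $z_2<1$ at one end of the gap and $z_2>1$ at the other. Translate $t$ so that $z_2=1$ at $t=0$. Now $X$ is a positive multiple of the function in (2.5), and the endpoints of the intervals are its critical values. \eop

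\section{The weight functions}
Since $z_1z_2z_3=1$ and $\zeta_1\zeta_2\zeta_3=q$, we have
$$t-X(w)=\frac{\prod_i(1-w/z_i)}{w\,\ell(w)},\qquad R(qw)=\frac{\prod_i(1-qw/\zeta_i)}{w\,\ell(qw)}.\eqno(7.1)$$
In particular, $(w/\bz)_\infty$ and $(w\bz)_\infty$ are entire functions of $t$. From (2.2) and (7.1) we obtain
$$\frac{v_j(t)}{m_j}=\frac{(a/\bz)_j}{(aq/\bze)_j}\,\frac{\ell(\alpha_j)}{\ell(a)},\qquad \frac{\tilde v_k(t)}{\tilde m_k}=q^k\,\frac{(b\bz)_k}{(b\bze)_k}.\eqno(7.2)$$
For $|w|<1$ define
$$f(w)=w\,\frac{(qw/\bz)_\infty}{(qw/\bze)_\infty},\qquad \tilde f(w)=w\,\frac{(qw\bz)_\infty}{(w\bze)_\infty},$$
and put
$$A(t)=\frac{\ell(a)\,(aq/\bze)_\infty}{(a/\bz)_\infty},\qquad \tilde A(t)=\frac{b\,(b\bze)_\infty}{(b\bz)_\infty}.$$
Then (7.1) and (7.2) give
$$\frac{m_j}{v_{j+1}(t)}=A(t)f(\alpha_j),\qquad \frac{\tilde m_k}{\ell(\beta_k)\,\tilde v_{k+1}(t)}=-\tilde A(t)\tilde f(1/\beta_k).\eqno(7.3)$$

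The proof of Theorem 2.1 has three steps. We first represent a large set of functionals by integrals over $I$ or $\tilde I$. Then we compute the densities of $\mu$ and $\nu$. Finally we identify the form (2.1) with the double integral.

\begin{lemma}
Let $F$ be holomorphic near the closure of $D_0$, and let $J(w)=\sum_{i\ge0}f(wq^i)F(wq^i)$. Then
$$m_nF(\alpha_n)=\frac1{2\pi i}\int_Iv_n(t)\,A(t)\bigl(J(z)-J(\bar z)\bigr)\,dt,\qquad n\ge0.\eqno(7.4)$$
Let $\tilde F$ be holomorphic near the closure of $D_\infty$, including $\infty$, and let $\tilde J(w)=\sum_{i\ge0}\tilde f(wq^i)\tilde F(q^{-i}/w)$. Then
$$\frac{\tilde m_n\tilde F(\beta_n)}{\ell(\beta_n)}=\frac1{2\pi i}\int_{\tilde I}\tilde v_n(t)\,\tilde A(t)\bigl(\tilde J(1/\bar z)-\tilde J(1/z)\bigr)\,dt,\qquad n\ge0.\eqno(7.5)$$
\end{lemma}

{\it Proof:} The series $J(w)$ converges geometrically for $w$ in the closure of $D_0$, which is starlike, and its sum is entire in $t$. For $t\notin I$ let $z_1=z_1(t)$ be the root in $D_0$, and define
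$$\Sigma(t)=A(t)\bigl(J(a)-J(z_1(t))\bigr).$$
By (7.1) the poles of $A$ are simple and are located at the distinct points $x_j\notin I$. At $t=x_j$ we have $z_1=\alpha_j$, and
$$J(a)-J(z_1)=\sum_{i<j}f(\alpha_i)F(\alpha_i)=0,$$
because $f(\alpha_i)$ contains the factor $(q^{1+i-j})_\infty$. Thus $\Sigma$ is holomorphic in $\C\setminus I$.

For large $k$ let $\Gamma_k$ be the image under $X$ of the circle $|z_1|=aq^{k+1/2}$, with positive orientation. It surrounds $I$ and $x_0,\ldots,x_k$. By (7.3),
$$\Sigma(t)=\sum_{j=0}^k\frac{m_jF(\alpha_j)}{v_{j+1}(t)}+A(t)\bigl(J(aq^{k+1})-J(z_1)\bigr).\eqno(7.6)$$
As $k\to\infty$ the other two roots tend to $-\lambda$ and $\infty$, uniformly on $\Gamma_k$. The two values of $J$ in (7.6) therefore remain bounded, since their arguments have modulus at most $|z_1|$. The factors of $(a/\bz)_\infty$ that come from those two roots tend to $(-a/\lambda)_\infty>0$ and $1$, while
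$$|(a/z_1)_\infty|\ge\prod_{i\ge0}|1-q^{i-k-1/2}|\ge(q^{1/2})_\infty^2\;q^{-(k+1)^2/2}.$$
Hence the last term of (7.6) is $O(q^{k^2/2})$ on $\Gamma_k$. The length of $\Gamma_k$ and the maximum of $|v_n|$ on it grow only exponentially in $k$. For $j\le k$ the integral of $v_n/v_{j+1}$ over $\Gamma_k$ is $2\pi i\,\delta_{n,j}$. The integral of $v_n\Sigma$ does not depend on $k$, so it equals $2\pi i\,m_nF(\alpha_n)$.

Now shrink the contour to $I$. The function $\Sigma$ is bounded near $I$, and
$$\Sigma(t-i0)-\Sigma(t+i0)=A(t)\bigl(J(z)-J(\bar z)\bigr).$$
This proves (7.4).

For (7.5) let $z_3(t)$ be the root in $D_\infty$, and apply the same argument to $-\tilde A(t)\bigl(\tilde J(b)-\tilde J(1/z_3(t))\bigr)$. The poles at the $y_k$ cancel as before. The contours are the images of the circles $|1/z_3|=bq^{k+1/2}$, and the second identity in (7.3) replaces the first. The other two roots now tend to $0$ and $-\lambda$, and their factors in $(b\bz)_\infty$ tend to $1$ and $(-b\lambda)_\infty>0$. \eop

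\begin{theorem}
Let $N=(a+\lambda)(q)_\infty(aq/\bze)_\infty$ and $\tilde N=b\,(q)_\infty(b\bze)_\infty$. The functionals (5.3) are given by
$$\mu(p)=N\int_Ip(t)\,W(t)\,dt,\qquad \nu(p)=\tilde N\int_{\tilde I}p(t)\,\tilde W(t)\,dt.\eqno(7.7)$$
\end{theorem}

{\it Proof:} In both cases we write $\eta=|z|^{-2}$ for the third root.

For $\nu$ take $\tilde F=1$. Then $\tilde f$ is the function $\Theta$ of (3.2) with $w_1=1/z$, $w_2=1/\bar z$, $d_i=\zeta_i$, and $c=q\eta$. Therefore
$$\tilde J(1/\bar z)-\tilde J(1/z)=\frac{2i\im z}{|z|^2}\;\frac{(q)_\infty\,|(qz/\bar z)_\infty|^2\,(q\eta/\bze)_\infty}{|(\bze/z)_\infty|^2},$$
and (7.5) gives the second formula.

For $\mu$ take $F=\phi$. Its poles $-\lambda$ and $-\lambda/q$ are outside the closure of $D_0$. Since $X(\eta)=t$, Theorem 5.1 gives
$$\phi(w)=-\ell(\eta)\left(\frac{X(w)-t}{w-\eta}+\frac{R(qw)-R(\eta)}{qw-\eta}\right).$$
By (7.1) we have $f(w)R(qw)=f(qw)\,(t-X(qw))$. Put $T(w)=f(w)(X(w)-t)/(w-\eta)$. Then
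$$f(w)\phi(w)=-\ell(\eta)\bigl(T(w)-T(qw)\bigr)+\eta\prod_i(1-\zeta_i/\eta)\;\frac{f(w)}{1-qw/\eta}.$$
The function $T$ is holomorphic at $0$ and vanishes at $z$ and $\bar z$. Hence the terms in $T$ telescope to the same value in $J(z)$ and in $J(\bar z)$, and they cancel in the difference. The quotient $f(w)/(1-qw/\eta)$ is the function $\Theta$ with $w_1=\bar z$, $w_2=z$, $d_i=q/\zeta_i$, and $c=q^2/\eta$. So (3.2) gives
$$J(z)-J(\bar z)=2i\,\eta\,\im z\;\frac{(q)_\infty\,|(qz/\bar z)_\infty|^2\,(\bze/\eta)_\infty}{|(qz/\bze)_\infty|^2},$$
and (7.4) gives the first formula. \eop

{\it Proof of Theorem 2.1:} Let
$$B(p,\tilde p)=N\tilde N\int_I\int_{\tilde I}\frac{p(x)\tilde p(y)}{x-y}\,W(x)\tilde W(y)\,dy\,dx .$$
By Theorems 5.1 and 7.1, the forms $B$ and (2.1) have the same displacement. Thus $\langle p,\tilde p\rangle-B(p,\tilde p)=\cL(p\tilde p)$ for some functional $\cL$.

Take $\tilde p=1$ and apply (7.4) with $F(w)=1/(\beta_0-w)$. This shows that $\cL$ is given by a continuous density on $I$. Take $p=1$ and apply (7.5) with $\tilde F(w)=\ell(w)/(w-\alpha_0)$. This shows that $\cL$ is also given by a continuous density on $\tilde I$. The intervals are disjoint and compact, so the Weierstrass approximation theorem gives $\cL=0$.

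The biorthogonal polynomials of $B$ are therefore those of Theorem 4.1. Equation (4.5) gives
$$\frac{e_{n,j}}{e_{n,0}}=\frac{(q^{-n})_j(abq^n)_j}{(q)_j(ab)_j}\,q^j .$$
Interchanging $\alpha$ and $\beta$ in (4.5) gives the same quotient without the factor $q^j$. Together with (7.2) these yield (2.8) and (2.9). Finally,
$$m_n=\frac{(aq/\bze)_n}{(a\lambda)^nq^{\binom n2}(-aq/\lambda)_n},\qquad \tilde m_n=\frac{(-1)^n(b\bze)_n}{(bq)^nq^{\binom n2}(-b\lambda)_n},$$
and (4.2) becomes
$$\langle u_n,\tilde u_n\rangle=\frac{(-1)^n\,b\,(q)_n^2\,(aq/\bze)_n\,(b\bze)_n}{\lambda^n(-aq/\lambda)_n(-b\lambda)_n(abq^n)_n(abq^n)_{n+1}}.$$
Division by $N\tilde N$ gives (2.10) and (2.11). \eop

By the results quoted in Section 3, the zeros of (2.8) and (2.9) are real and simple, lie in $I$ and $\tilde I$ respectively, and interlace for consecutive degrees. Both sequences satisfy four-term recurrence relations.

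The case $p=1$ of (7.7) gives the beta integrals
$$\int_IW\,dt=\frac{\phi(a)}{(a+\lambda)(q)_\infty(aq/\bze)_\infty},\qquad \int_{\tilde I}\tilde W\,dt=\frac1{(1+b\lambda)(q)_\infty(b\bze)_\infty}.$$
Their multiple version is the partition function of a Cauchy two-matrix model.

\begin{theorem}
Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$. For $n\ge1$,
$$\frac1{n!^2}\int_{I^n}\int_{\tilde I^n}\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(x_i-y_j)}\prod_{i=1}^nW(x_i)\tilde W(y_i)\,dy\,dx=H_0H_1\cdots H_{n-1}.$$
\end{theorem}

{\it Proof:} By (2.10), the determinant of order $n$ of the bimoments $B(t^j,t^k)/(N\tilde N)$ is $(-1)^{\binom n2}H_0\cdots H_{n-1}$. By Andr\'eief's identity, applied twice, it is also the integral of $\Delta(x)\Delta(y)\det[1/(x_i-y_j)]/n!^2$ against the weights. Cauchy's determinant equals $(-1)^{\binom n2}\Delta(x)\Delta(y)/\prod_{i,j}(x_i-y_j)$. \eop

\section{The proof of Theorem 5.2}
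We first derive (2.2). Then we bound the degree of $X$, and in the last step we treat the case $\rho\le1$.

For the first step we use the following fact. Let $V$ and $\tilde V$ be constructible subsets of complex affine spaces. Let $e,e'$ be coordinates on $V$ and $\tilde e,\tilde e'$ coordinates on $\tilde V$, where $e$ and $\tilde e$ take infinitely many values. Suppose that $e=\tilde e$ implies $e'=\tilde e'$ on $V\times\tilde V$. Then there is a rational function $\Phi$ such that $e'=\Phi(e)$ and $\tilde e'=\Phi(\tilde e)$, except for finitely many values of $e$ and $\tilde e$. Indeed, by Chevalley's theorem $e$ and $\tilde e$ take all but finitely many complex values. Over their common values, the images of $(e,e')$ and $(\tilde e,\tilde e')$ are the graph of one function. This graph is constructible, so the function is rational outside a finite set.

Write the expression in parentheses in (5.1) as $\sum_{i=1}^\rho\gamma_j^{(i)}\delta_k^{(i)}$. Let $V$ be the Zariski closure of the set of points
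$$(\alpha,\alpha',x,r,\gamma)=(\alpha_j,\alpha_{j+1},x_j,r_j,\gamma_j^{(1)},\ldots,\gamma_j^{(\rho)}),$$
with the locus $r(\alpha-\alpha')=0$ removed. None of the listed points is removed. Define $\tilde V$ in the same way, with coordinates $(\beta,\beta',y,\tilde r,\delta)$. On $V\times\tilde V$ we have
$$\begin{aligned}&r(\beta'-\alpha)(\beta-\alpha)-\tilde r(\beta-\alpha')(\beta-\alpha)+(x-y)(\beta-\alpha')(\beta'-\alpha)\\ &\qquad=(\beta-\alpha)(\beta-\alpha')(\beta'-\alpha)\sum_i\gamma^{(i)}\delta^{(i)}.\end{aligned}$$
Substitution shows that $\alpha=\beta'$ implies $\alpha'=\beta$, and conversely. By the fact above, there are rational functions $\sigma$ and $\tau$ such that $\alpha_{k+1}=\sigma(\alpha_k)$, $\beta_k=\sigma(\beta_{k+1})$, and $\alpha_k=\tau(\alpha_{k+1})$ for large $k$. So $\tau\circ\sigma$ is the identity, and $\sigma$ is a M\"obius transformation. It has infinite order, because the $\alpha_k$ are distinct.

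Discard finitely many terms and move a fixed point of $\sigma$ to $\infty$, so that $\sigma z=qz+\epsilon$. Define $V$ and $\tilde V$ again, with the new data. Since $\beta_k-\alpha_{j+1}=q(\beta_{k+1}-\alpha_j)$, on $V\times\tilde V$ we now have
$$(r-q\tilde r)(\beta-\alpha)+(x-y)(\beta-\alpha')=(\beta-\alpha)(\beta-\alpha')\sum_i\gamma^{(i)}\delta^{(i)}.$$
Here $\alpha=\beta$ implies $x=y$, and $\alpha'=\beta$ implies $r=q\tilde r$. Two more applications of the fact give $X$ and $R$, and (2.2) holds for large $k$. The sequences $\alpha_j$ and $\beta_k$ take infinitely many values, so the function $K$ of (5.2) is a sum of at most $\rho$ products of a rational function of $z$ and one of $w$.

For the second step we may assume that $\sigma z=qz$, where $q$ is not a root of unity, or that $\sigma z=z+1$. For $c\in\C$ let $\cE_c$ be the span of the functions $(z-c)^{-n}$, $n\ge1$, and let $\cE_\infty$ be the space of polynomials. Let $X_c$ and $R_c$ be the components of $X$ and $R$ in $\cE_c$. Then
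$$X_c[z,w]\in\cE_c\otimes\cE_c,\qquad R_c[\sigma z,w]\in\cE_{\sigma^{-1}c}\otimes\cE_c .$$
Each of these two blocks has an anti-triangular coefficient matrix, whose rank is the order of the pole of $X$ or $R$ at $c$. The only finite orbits of $\sigma$ are its fixed points. Hence the coefficient matrix of $K$ is block triangular, and $\rho$ is at least the sum of the ranks of its diagonal blocks. At a point $c$ that is not fixed, the diagonal block is $X_c[z,w]$.

At a fixed point let $n\ge1$ be the larger of the orders of the poles of $X$ and $R$, and let $\xi$ and $\chi$ be their coefficients of that order. The coefficients on the highest anti-diagonal of the block are as follows.
\begin{itemize}
\item If $q\ne1$ and $c=\infty$, they are $\xi+q^i\chi$, for $0\le i\le n-1$.
\item If $q\ne1$ and $c=0$, they are $-(\xi+q^{-i}\chi)$, for $1\le i\le n$.
\item If $q=1$ and $\xi+\chi\ne0$, there are $n$ of them, all equal to $\xi+\chi$.
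\item If $q=1$ and $\xi+\chi=0$, that anti-diagonal vanishes. The next one has the entries $\text{const}+i\chi$, for $1\le i\le n-1$.
\end{itemize}
In each list at most one entry is zero. The rank of the block is at least the number of nonzero entries in the list, since they form the diagonal of a triangular submatrix. So the rank is at least $n-1$ at each of the two fixed points when $q\ne1$, and at least $n-2$ at the only fixed point when $q=1$. Adding over all $c$ gives $\deg X\le\rho+2$.

For the last step let $K(z,w)=\gamma(z)\delta(w)$. We claim that one of the factors is a constant multiple of $1/\ell$, with $\deg\ell\le1$. If $K=0$ we take $\ell=1$. Otherwise let $C_\gamma$ and $C_\delta$ be the sets of points $c$ at which $\gamma$ and $\delta$ have nonzero components. For $c'\in C_\gamma$ and $c\in C_\delta$ we must have $c'\in\{c,\sigma^{-1}c\}$.

If either set contains a fixed point, then both consist of that point. The highest homogeneous part of a product $\gamma(z)\delta(w)$ is a single monomial, so the corresponding list above has at most two entries. Thus $K$ has total degree at most one in $z,w$, or is $1/(zw)$ times a polynomial of total degree at most one in $1/z,1/w$. In both cases the claim holds. If there is no fixed point in the sets, then one of them has a single element, since $\sigma$ has no cycle of length two. All blocks have rank at most one, so the poles are simple, and the claim holds again.

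Interchanging the arguments of the form replaces $\sigma$ by $\sigma^{-1}$, $R(z)$ by $R(\sigma z)/q$, and $K(z,w)$ by $K(w,z)$. We may therefore assume that $\ell(w)K(z,w)$ does not depend on $w$. Put $F=\ell X$ and $G=\ell R$. By (5.4), $F[z,w]+G[\sigma z,w]$ does not depend on $w$.

Apply the block description to $F$ and $G$. They have no poles at points that are not fixed. When $q\ne1$ their poles at $0$ are at most simple, and $G+qF$ is regular there. Hence $P=\omega F$ and $S=G+qF$ are polynomials, and by (5.5) the difference $S[\sigma z,w]-P[z,\sigma z,w]$ does not depend on $w$.

Suppose that $P$ has degree $n\ge4$ and leading coefficient $P_n$. Then $S$ must have degree $n-1$ and the same leading coefficient. The coefficient of $w^{n-3}$ in the difference is then $\text{const}-P_nz$, which is not zero. Therefore $\deg P\le3$. It follows that $\deg S\le2$ and that the coefficient of $z^2$ in $S$ is $P_3$. This is (2.3). \eop

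\section{Final remarks}
If the numerator of $X$ is allowed to vanish at $-\lambda$, one root of $X(z)=t$ is constant and $X$ becomes a Joukowski map. Then $|z|$ is constant, and the expression (2.6) is a constant multiple of the Askey--Wilson weight with parameters $a/|z|$ and $q|z|/\zeta_i$. This specialization lies outside the region (2.4), as does the specialization of the polynomials in Section 5.

We have constructed positive weights only in the region (2.4). For the other members of $\cC$, including those with $q=1$, we have obtained the polynomials, their norms, and the generalized moments (5.3), but not the measures.

Theorem 5.2 classifies the forms of Cauchy type. We do not claim that every hypergeometric biorthogonal system of displacement rank one is of that type. In particular, $\sigma$ must have infinite order, so the class $\cH_{-1}$ of \cite{VS} is not obtained by substitution. Its analogue on two intervals remains to be found.

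\begin{thebibliography}{99}
\bibitem{ASV} W. A. Al-Salam and A. Verma, Some remarks on $q$-beta integral, Proc. Amer. Math. Soc. 85 (1982) 360--362.
\bibitem{AW} R. Askey and J. Wilson, Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials, Mem. Amer. Math. Soc. 54 (1985), no. 319.
\bibitem{BLO} Y. Ben Cheikh, I. Lamiri, and A. Ouni, On Askey-scheme and $d$-orthogonality, I: A characterization theorem, J. Comput. Appl. Math. 233 (2009) 621--629.
\bibitem{BGS1} M. Bertola, M. Gekhtman, and J. Szmigielski, The Cauchy two-matrix model, Comm. Math. Phys. 287 (2009) 983--1014.
\bibitem{BGS2} M. Bertola, M. Gekhtman, and J. Szmigielski, Cauchy biorthogonal polynomials, J. Approx. Theory 162 (2010) 832--867.
\bibitem{BGS3} M. Bertola, M. Gekhtman, and J. Szmigielski, Cauchy--Laguerre two-matrix model and the Meijer-G random point field, Comm. Math. Phys. 326 (2014) 111--144.
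\bibitem{Bor} A. Borodin, Biorthogonal ensembles, Nuclear Phys. B 536 (1999) 704--732.
\bibitem{FL} P. J. Forrester and S.-H. Li, Fox H-kernel and $\theta$-deformation of the Cauchy two-matrix model and Bures ensemble, arXiv:1811.03183.
\bibitem{GR} G. Gasper and M. Rahman, Basic Hypergeometric Series, 2nd ed., Cambridge University Press, 2004.
\bibitem{GS} G. Gasper and M. Schlosser, Some curious $q$-series expansions and beta integral evaluations, arXiv:math/0403481.
\bibitem{KLS} R. Koekoek, P. A. Lesky, and R. F. Swarttouw, Hypergeometric Orthogonal Polynomials and Their $q$-Analogues, Springer, 2010.
\bibitem{Koo} T. H. Koornwinder, Charting the $q$-Askey scheme, Contemp. Math. 780 (2022) 79--94.
\bibitem{Leo} D. A. Leonard, Orthogonal polynomials, duality and association schemes, SIAM J. Math. Anal. 13 (1982) 656--663.
\bibitem{Man} M. Ma\~nas, Hypergeometric mixed-type multiple orthogonal polynomials, arXiv:2609.26110.
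\bibitem{NV} J. P. Nuwacu and W. Van Assche, Multiple Askey--Wilson polynomials and related basic hypergeometric multiple orthogonal polynomials, arXiv:1904.01252.
\bibitem{Rah1} M. Rahman, A simple evaluation of Askey and Wilson's $q$-beta integral, Proc. Amer. Math. Soc. 92 (1984) 413--417.
\bibitem{Rah2} M. Rahman, An integral representation of a ${}_{10}\phi_9$ and continuous bi-orthogonal ${}_{10}\phi_9$ rational functions, Canad. J. Math. 38 (1986) 605--618.
\bibitem{VS} L. Verde-Star, A unified construction of all the hypergeometric and basic hypergeometric families of orthogonal polynomial sequences, Linear Algebra Appl. 627 (2021) 242--274.
\bibitem{VZ} L. Vinet and A. Zhedanov, Hypergeometric orthogonal polynomials with respect to Newtonian bases, SIGMA 12 (2016) 048.
\end{thebibliography}
\end{document}
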